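\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Defective Segre-Veronese varieties by elimination]
{Defective secant varieties of Segre-Veronese varieties by elimination of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the dimension bound of Abo and Brambilla for secant
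varieties of Segre-Veronese varieties, and of the defectivity of their
three-factor and four-factor families. The proof rests on one matrix identity
and an ordering of monomials, and it is valid in every characteristic.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}
The \emph{$s^{\mathrm{th}}$ secant variety} $\sigma_s(X)$ of a projective
variety $X\subset\P^N$ is the smallest closed set containing the linear span of
any $s$ points of $X$. Counting parameters, one sees that its dimension cannot
exceed
\[
\min\{s(\dim X+1),\ N+1\}-1.
\]
This number is the \emph{expected dimension}, and a secant variety that falls
short of it is called \emph{defective}.

For Veronese varieties the defective cases are known by the theorem of Alexander
and Hirschowitz~\cite{AH}. For Segre-Veronese varieties with two or more
factors, there are none when all the degrees are at least
three~\cite{GO,ABGO,Ba}, but there are many in lower degrees. Catalisano,
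Geramita and Gimigliano listed several in~\cite{CGG1}. Abo and
Brambilla~\cite{AB} then proved a general upper bound for the dimension in
multi-degree $(1,\dots,1,d)$, from which they obtained large defective families
with three and four factors. Further examples are given in~\cite{LMR}.

The aim of this note is to prove the theorems of~\cite{AB} by elementary linear
algebra. The original proof intersects two smaller Segre-Veronese varieties
with linear spaces, forms a fiber product of the two intersections passing
through $s$ generic points, determines its dimension, estimates its linear
span, and applies Terracini's lemma. None of these steps is needed here. We
obtain the bound, under weaker hypotheses, in Theorem~\ref{th:bound}, and the
two families in Theorems~\ref{th:three} and~\ref{th:four}. As a complement,
Theorem~\ref{th:converse} shows that the bound is exact for the three-factor
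family and that the varieties in this family have no further defective secant
varieties.

The closest earlier arguments are those of Catalisano, Geramita and Gimigliano.
In \cite[\S3]{CGG1} they split the multi-degree in two and multiply two forms
vanishing at $s$ points, which shows that $\sigma_s(X)\neq\P^N$. (For the
relation of such products to conormal spaces, see~\cite{LO}.) In
\cite[\S3]{CGG2} they use instead the minors of a flattening, that is, of a
matrix of coordinates which has rank at most $s$ on $\sigma_s(X)$. They point
out there that the repeated entries of this matrix prevent one from reading off
the codimension from its size. We use the same kind of matrix and deal with the
repetitions by means of a monomial order. Our choice of monomials is suggested
by the fact that initial ideals of generic points are segments~\cite{CS}.
Monomial orders were used in~\cite{SS} for the opposite purpose of proving
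non-defectivity.

Here is the idea. A matrix of size $(s+b_0)\times(s+b_1)$ and rank $s$, whose
upper left $s\times s$ block is invertible, is a rational function of its first
$s$ rows and columns. If the rows and columns of a flattening are listed in
increasing order, this expresses each entry of the lower right
$b_0\times b_1$ corner through \emph{smaller} coordinates, so all these entries
can be eliminated. Under the hypotheses of~\cite{AB} the order can be chosen so
that they are pairwise distinct, and therefore
\[
\codim\sigma_s(X)\geq b_0b_1 .
\]
This is exactly the bound of Abo and Brambilla.

\section{Preliminaries}
\label{sec:preliminaries}
We work over an algebraically closed field $K$ of any characteristic.
Following~\cite{AB}, we denote the entries of a $k$-tuple $\be$ by
$\be[0],\dots,\be[k-1]$. Fix a positive integer $s$ and $k$-tuples $\bn,\bd$ of
positive integers. The coordinate ring of $\prod_j\P^{\bn[j]}$ has $\bn[j]+1$
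variables for the $j^{\mathrm{th}}$ factor. Let $\mathcal M_{\be}$ be the set
of its monomials of multi-degree $\be$, and put
\[
N(\bn,\be)=|\mathcal M_{\be}|=\prod_{j}\binom{\bn[j]+\be[j]}{\be[j]},
\qquad D(\bn)=\sum_j\bn[j].
\]
Every ordering of the variables defines a lexicographic order on monomials, in
which $u'<u$ implies $u'v<uv$.

The \emph{Segre-Veronese variety} $X_{\bn,\bd}\subset\P^{N(\bn,\bd)-1}$ is the
image of $\prod_j\P^{\bn[j]}$ under $P\mapsto(w(P))_{w\in\mathcal M_{\bd}}$. It
has dimension $D(\bn)$. Let $P_1,\dots,P_s$ be points whose coordinates are
independent indeterminates over $K$, and set
\[
z_w=w(P_1)+\dots+w(P_s)\qquad(w\in\mathcal M_{\bd}).
\]
The polynomials $z_w$ parametrize a dense subset of the affine cone over
$\sigma_s(X_{\bn,\bd})$, because the coefficients of a linear combination can
be absorbed into the coordinates of the points. Hence
\begin{equation}
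\label{eq:trdeg}
\dim\sigma_s(X_{\bn,\bd})+1=\trdeg_K K(z_w\mid w\in\mathcal M_{\bd}).
\end{equation}

\section{A numerical criterion for the defectivity of
\texorpdfstring{$\sigma_s(X_{\bn,\bd})$}{the secant variety}}
\label{sec:criterion}
Write $\bd=\be_0+\be_1$, where $\be_0$ and $\be_1$ have non-negative integer
entries, and assume that
\begin{equation}
\label{eq:b}
b_i:=N(\bn,\be_i)-s>0\qquad(i=0,1).
\end{equation}
Given a lexicographic order, divide $\mathcal M_{\be_i}$ into the set $S_i$ of
its $s$ smallest elements and the set $L_i$ of its $b_i$ largest elements. Let
$L_0L_1=\{uv\mid u\in L_0,\ v\in L_1\}\subset\mathcal M_{\bd}$.

\begin{proposition}
\label{prop:eliminate}
The field in \eqref{eq:trdeg} is generated by the $z_w$ with $w\notin L_0L_1$.
In particular, $\codim\sigma_s(X_{\bn,\bd})\geq|L_0L_1|$.
\end{proposition}
\begin{proof}
For a monomial $u$, let $\bar u$ be the row vector $(u(P_1),\dots,u(P_s))$. The
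$s\times s$ matrix $E_i$ with rows $\bar u$, $u\in S_i$, is invertible, since
the $s!$ terms of its determinant are, up to sign, distinct monomials in the
indeterminates. For $u\in L_0$ and $v\in L_1$ we thus have
\[
z_{uv}=\bar u\,\bar v^{T}
=\bigl(\bar u E_1^{T}\bigr)\bigl(E_0E_1^{T}\bigr)^{-1}\bigl(E_0\bar v^{T}\bigr).
\]
The three matrices in parentheses have entries $z_{uv'}$, $z_{u'v'}$ and
$z_{u'v}$ respectively, with $u'\in S_0$ and $v'\in S_1$. As $u'<u$ and $v'<v$,
all these indices are smaller than $uv$. So for $w\in L_0L_1$ the element $z_w$
is a rational function of the $z_{w'}$ with $w'<w$, and the claim follows by
induction on $w$.
\end{proof}

It remains to count $L_0L_1$. Let $J=\{j\mid\be_1[j]=0\}$ and consider the
condition
\begin{equation}
\label{eq:small}
b_0\leq M:=\prod_{j\in J}\binom{\bn[j]+\bd[j]}{\bd[j]}.
\end{equation}

\begin{theorem}
\label{th:bound}
If \eqref{eq:b} and \eqref{eq:small} hold, then
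\[
\dim\sigma_s(X_{\bn,\bd})\leq N(\bn,\bd)-1-b_0b_1 .
\]
\end{theorem}
\begin{proof}
Call a variable \emph{private} if it belongs to a factor indexed by $J$, and
take a lexicographic order in which the private variables are compared last.
The elements of $\mathcal M_{\be_0}$ then come in consecutive blocks of length
$M$, the members of a block differing only in their private part. By
\eqref{eq:small}, $L_0$ lies in the top block, so an element $u\in L_0$ is
determined by its private part. An element $v\in L_1$ involves no private
variable. Hence $uv$ determines $u$, and then $v$. Thus $|L_0L_1|=b_0b_1$, and
Proposition~\ref{prop:eliminate} applies.
\end{proof}

Since $b_0b_1>0$, the bound is always below the dimension of the ambient space.
It therefore has to be compared only with the parameter count.

\begin{corollary}
\label{cor:defective}
If \eqref{eq:b} and \eqref{eq:small} hold and
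\[
\delta:=s\,(D(\bn)+1)-N(\bn,\bd)+b_0b_1>0,
\]
then $\sigma_s(X_{\bn,\bd})$ is defective. \qed
\end{corollary}

\begin{remark}
\label{rem:compare}
Let us check that these statements contain
\cite[Theorem~3.2 and Corollary~3.3]{AB}. There $\bd=(1,\dots,1,d)$, and the
hypotheses include $0<b_i\leq\bn[j_i]$ for $i=0,1$, where $j_i$ is the first
index with $\be_i[j_i]\neq0$. Since $\bd[0]=1$, we may assume, after
interchanging $\be_0$ and $\be_1$, that $\be_0[0]=1$ and $\be_1[0]=0$. Then
$0\in J$ and $b_0\leq\bn[0]<M$, so \eqref{eq:b} and \eqref{eq:small} hold. The
bound $F(\bn,\be_0,\be_1)$ of~\cite{AB} reads, in our notation,
\[
s(b_0+b_1)+N(\bn,\bd)-1-(s+b_1)b_0-(s+b_0)b_1+b_0b_1=N(\bn,\bd)-1-b_0b_1 .
\]
The remaining hypotheses of~\cite{AB}, including the upper bound on $b_1$, are
not needed. It is understood in that setting that $k\geq2$. With one factor the
bound can fail: symmetric $4\times4$ matrices of rank at most two have
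codimension $3$, while $b_0b_1=4$. This also shows that \eqref{eq:small} cannot
simply be omitted.
\end{remark}

\begin{example}
Take $\bn=(2,2,1)$, $\bd=(1,1,2)$, $s=4$, $\be_0=(1,0,1)$ and $\be_1=(0,1,1)$.
The $27$ coordinates form three $3\times3$ matrices $A_0,A_1,A_2$, and the
flattening is
\[
(z_{uv})=\begin{pmatrix}A_0&A_1\\A_1&A_2\end{pmatrix}.
\]
It has rank $4$, and the lower right $2\times2$ corner of $A_2$ is a rational
function of the other $23$ coordinates. So $\dim\sigma_4(X_{\bn,\bd})\leq22$,
whereas the expected dimension is $23$.
\end{example}

\begin{theorem}[{cf.\ \cite[Theorem~3.6]{AB}}]
\label{th:three}
Let $\bn=(p-1,q-1,1)$ and $\bd=(1,1,d)$, where $p,q\geq2$ and $d\geq1$. If
\begin{equation}
\label{eq:three}
p(d-e)<s<p(d-e+1)\qquad\text{and}\qquad qe<s<q(e+1)
\end{equation}
for some $e\in\{0,\dots,d\}$, then $\sigma_s(X_{\bn,\bd})$ is defective.
\end{theorem}
\begin{proof}
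Take $\be_0=(1,0,d-e)$ and $\be_1=(0,1,e)$, so that $b_0=p(d-e+1)-s$ and
$b_1=q(e+1)-s$. Then \eqref{eq:three} says that $0<b_0<p$ and $0<b_1<q$. As
$M\geq p$, both \eqref{eq:b} and \eqref{eq:small} hold. We have
$N(\bn,\bd)=pq(d+1)$ and
\[
s\,(D(\bn)+1)=qs+ps=pq(d+2)-qb_0-pb_1 .
\]
Hence $\delta=(p-b_0)(q-b_1)>0$, and Corollary~\ref{cor:defective} applies.
\end{proof}

For $p=n+1$ and $q=n+a+1$, condition \eqref{eq:three} is the hypothesis
$0<b_i\leq\bn[j_i]$ recalled in Remark~\ref{rem:compare}. Thus every case of
\cite[Theorem~3.6]{AB} is covered.

\begin{example}
Let $p\leq q$ and $e\geq1$. For $d=2e$, condition \eqref{eq:three} becomes
$qe<s<p(e+1)$. For $d=2e+1$, it becomes
\[
\max\{p(e+1),\,qe\}<s<\min\{p(e+2),\,q(e+1)\}.
\]
These ranges give the even and odd series of \cite[Examples~3.7 and~3.8]{AB}.
\end{example}

We turn to the family with four factors.

\begin{theorem}[{\cite[Theorem~3.9]{AB}}]
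\label{th:four}
Let $n\geq1$, $d\geq2$ and $c$ be integers with
\[
-1\leq c<\frac{nd-3n+d-2}{2n+1}.
\]
For $\bn=(1,n,dn+d+c,1)$, $\bd=(1,1,1,d)$ and $s=2d(n+1)-1$, the variety
$\sigma_s(X_{\bn,\bd})$ is defective.
\end{theorem}
\begin{proof}
Put $m=d(n+1)$, and take $\be_0=(1,1,0,d-1)$ and $\be_1=(0,0,1,1)$ as
in~\cite{AB}. Then $s=2m-1$, $N(\bn,\be_0)=2m$ and $N(\bn,\be_1)=2(m+c+1)$. So
$b_0=1$ and $b_1=2c+3>0$, which gives \eqref{eq:b} and \eqref{eq:small}.
Moreover,
\begin{align*}
\delta&=(2m-1)(m+n+c+3)-2(m+n+1)(m+c+1)+2c+3\\
&=m-3n-2-(2n+1)c .
\end{align*}
This is positive by the choice of $c$, and Corollary~\ref{cor:defective}
applies.
\end{proof}

The theorems of~\cite{AB} are now proved. We end by showing that
Proposition~\ref{prop:eliminate} also yields the converse of
Theorem~\ref{th:three}. In this case the flattening is a block Hankel matrix,
and the free coordinates found below are of a kind long familiar in the partial
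realization theory of linear systems~\cite{Te,Bo}. The recovery of the $\tau_h$
in the proof is Prony's classical method.

\begin{theorem}
\label{th:converse}
Let $\bn$ and $\bd$ be as in Theorem~\ref{th:three}. If \eqref{eq:three} holds
for some $e\in\{0,\dots,d\}$, then
\[
\codim\sigma_s(X_{\bn,\bd})=\bigl(p(d-e+1)-s\bigr)\bigl(q(e+1)-s\bigr).
\]
Otherwise $\sigma_s(X_{\bn,\bd})$ has the expected dimension.
\end{theorem}
\begin{proof}
Call the variables $x_0,\dots,x_{p-1}$; $y_0,\dots,y_{q-1}$; $t_0,t_1$. For
$w=x_iy_jt_0^{l}t_1^{d-l}$, the element $z_w$ equals
\[
z_{i,j,l}=\sum_{h=1}^s\xi_{ih}\,\eta_{jh}\,\tau_h^{l},
\]
where $\xi_{ih},\eta_{jh},\tau_h$ are the values of $x_it_1^d$, $y_j$,
$t_0/t_1$ at $P_h$. These values are algebraically independent, so we may
regard them as indeterminates. Then $z_{i,j,l}$ makes sense for all $l\geq0$
and does not depend on $d$, and the field in \eqref{eq:trdeg} is
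$F_d=K(z_{i,j,l}\mid l\leq d)$.

We first study $F_{2s}$. Let $V=(\tau_h^l)_{0\leq l<s,\,1\leq h\leq s}$ be the
Vandermonde matrix. For $r=0,1$ we have
\[
H_r:=(z_{0,0,l+l'+r})_{0\leq l,l'<s}=V\diag(\xi_{0h}\eta_{0h}\tau_h^r)\,V^T .
\]
So the $\tau_h$ are the eigenvalues of $H_1H_0^{-1}$ and are algebraic over
$F_{2s}$. The products $\xi_{ih}\eta_{jh}$ are the entries of
$V^{-1}(z_{i,j,l})_{0\leq l<s}$, so they are algebraic over $F_{2s}$ too. For
each $h$ there are $p+q-1$ products with $i=0$ or $j=0$. All of these, together
with the $\tau_h$, are algebraically independent. Hence
$\trdeg_KF_{2s}\geq s(p+q)$.

Now apply Proposition~\ref{prop:eliminate} to $(1,1,2s)=(1,0,s)+(0,1,s)$, with
$t_0$ as the largest variable. The set $S_0$ consists of the
$x_it_0^lt_1^{s-l}$ with $l<\alpha_i$, for certain non-negative integers
$\alpha_i$ which add up to $s$ and differ from each other by at most one. In
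the same way $S_1$ defines integers $\beta_j$. By the proposition, $F_{2s}$ is
generated by the $z_{i,j,l}$ with $l<\alpha_i+\beta_j$. There are
$\sum_{i,j}(\alpha_i+\beta_j)=s(p+q)$ of them, so they are algebraically
independent. Keeping those with $l\leq d$, we obtain
\begin{equation}
\label{eq:lower}
\dim\sigma_s(X_{\bn,\bd})+1\geq\sum_{i,j}\min\{d+1,\ \alpha_i+\beta_j\}.
\end{equation}

If the numbers $\alpha_i+\beta_j$ are all at most $d+1$, or all at least $d+1$,
then the sum in \eqref{eq:lower} is $s(p+q)$ or $pq(d+1)$, and the dimension is
the expected one. If not, these numbers, which differ by at most two, have
minimum $d$ and maximum $d+2$. Then, for some $e\in\{0,\dots,d\}$, the
$\beta_j$ take exactly the values $e$ and $e+1$, and the $\alpha_i$ take
exactly the values $d-e$ and $d-e+1$. This is equivalent to \eqref{eq:three}.
In that case the smaller value is taken by $b_0=p(d-e+1)-s$ of the $\alpha_i$
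and by $b_1=q(e+1)-s$ of the $\beta_j$. So the sum in \eqref{eq:lower} is
$pq(d+1)-b_0b_1$, and the bound of Theorem~\ref{th:bound} is attained.
\end{proof}

\end{document}
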